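\documentclass{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{dsfont}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\MZ}{\mathds{Z}}
\newcommand{\MQ}{\mathds{Q}}
\newcommand{\MR}{\mathds{R}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TW}{\widetilde{W}}
\newcommand{\TS}{\widetilde{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cw}[1]{\omega_{#1}^\vee}

\title{A uniform determination of the Eichler algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"onnenbeck showed that the Hecke operators obtained by passing from a hyperspecial level to a neighbouring maximal parahoric level and back generate a polynomial ring, which for symplectic groups is the whole local Hecke algebra. We replace his case-by-case verification by one short argument in the fundamental alcove. We also derive his formulas for the coefficients of these operators from an orbit count.
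\end{abstract}

\section{Introduction}
The traditional way to compute a Hecke operator on a genus of definite lattices is to list the neighbours of each lattice and sort them into isometry classes (cf.\ \cite{Kneser}). The same strategy applies to the algebraic modular forms of Gross (\cite{GrossAMF}), and it has been developed in that setting by Lansky and Pollack (\cite{Lansky,LanskyPollack}) and by Greenberg and Voight (\cite{GreenbergVoight}). Its cost is governed by the number of cosets in a double coset, which grows quickly with the prime and the rank.

Sch\"onnenbeck (\cite{Sch}) reduced this cost by adapting Eichler's comparison of two genera (\cite{Eichler}). Passing from a level $K_1$ to a level $K_2$ and back defines an element $\nu(K_1,K_2)$ of the Hecke algebra of $K_1$, called the Eichler element. His main result \cite[Thm.~4.9]{Sch} concerns a split simply connected group with $K_1$ hyperspecial and $K_2$ running over the neighbouring maximal parahoric subgroups. It says that the Eichler elements generate a polynomial ring, lists generators for each Dynkin diagram, and asserts that in type $C_n$ this ring is the whole Hecke algebra. The proof first finds the coefficients of $\nu(K_1,K_2)$ (\cite[Thm.~4.6]{Sch}), using Lansky's decomposition of double cosets and further inductions on length. It then enumerates the relevant double cosets diagram by diagram, with details given for $C_n$. We are not aware of another proof.

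Here we treat all types at once. The generators turn out to be the double cosets of those nonzero dominant elements $\lambda$ of the coroot lattice on which the highest root takes a value at most $2$. For such a $\lambda$ the point $\lambda/2$ lies in the fundamental alcove. This forces $\lambda=v-w_0v$ for a vertex $v$ of the alcove, and $v-w_0v$ is then visibly the highest term of the Eichler element belonging to $v$. No coefficient has to be computed and no double cosets have to be enumerated. The classification of root systems is needed only to write the answer as a table, and in doing so we correct the indices in the rows $E_7$ and $E_8$ of \cite{Sch}. Independently of this, we give a short proof of the coefficient formulas \cite[Thms.~4.6 and 4.7]{Sch}. No result of \cite{Sch} or \cite{Lansky} is used.

The ingredients are classical. The midpoint argument is in the spirit of the description of the Voronoi cell of a root lattice by alcoves (cf.\ \cite[Ch.~21]{ConwaySloane}), and the points $\lambda/2$ are familiar from the classification of involutions by Kac coordinates (cf.\ \cite[Ch.~8]{Kac}). Algebraic independence follows from the usual leading term argument (cf.\ \cite[VI, \S3.4]{Bourbaki}, and \cite{HainesLi} for recent results on full spherical Hecke algebras). The count in Lemma \ref{count} is the one in \cite[\S4.2]{Sch}, with the orbit-stabilizer theorem in place of Lansky's formula. Lemma \ref{stabilizer} is a group theoretic form of Tits's projections in buildings (cf.\ \cite[\S4.9]{AB}), which were applied to similar counting problems in \cite{APVM}.

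Section \ref{hecke} recalls the definitions and Section \ref{cosets} contains three lemmas on double cosets. The theorems are proved in Section \ref{eichler}, and Section \ref{symplectic} makes the symplectic case explicit. The proof of the main result, Theorem \ref{main}, consists of Subsections \ref{alcove} and \ref{algebra} alone.

\section{Hecke algebras and intertwining operators}\label{hecke}
Let $G$ be a locally profinite group and $K$ an open compact subgroup. The Hecke algebra $H_K$ consists of the compactly supported $K$-bi-invariant functions $G\to\MQ$, multiplied by convolution for the Haar measure in which $K$ has volume $1$. Its unit is $\ind_K$.

Let $K_1,K_2$ be open compact subgroups and put $K_{1,2}=K_1\cap K_2$. The intertwining operator from level $K_1$ to level $K_2$ sends a right $K_1$-invariant function $f$ on $G$ to $\gamma\mapsto\sum_{m\in K_2/K_{1,2}}f(\gamma m)$. Following it by the operator in the opposite direction gives the action of the next element.

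\begin{Definition}[\cite{Sch}]
The Eichler element of $K_1$ and $K_2$ is
\begin{equation}\label{nu}
 \nu(K_1,K_2)=\sum_{l\in K_1/K_{1,2}}\ \sum_{m\in K_2/K_{1,2}}\ind_{lmK_1}=\sum_{l\in K_1/K_{1,2}}\ind_{lK_2K_1}.
\end{equation}
\end{Definition}

The last expression does not depend on the representatives $l$. Hence $\nu(K_1,K_2)$ lies in $H_{K_1}$. It is nonnegative and its support is exactly $K_1K_2K_1$.

For algebraic modular forms $G$ is the group of finite adelic points of an algebraic group $\GG$, and the two levels are products of local factors which agree away from one prime $\fp$. Then \eqref{nu} is the image of the Eichler element of $K_{1,\fp}$ and $K_{2,\fp}$ under the embedding $H_{K_{1,\fp}}\hookrightarrow H_{K_1}$. We may therefore work over a local field throughout.

\begin{Definition}[\cite{Sch}]
Let $K$ be a hyperspecial subgroup of a split semisimple $p$-adic group. Its Eichler algebra is the subalgebra of $H_K$ generated by the elements $\nu(K,P)$, where $P$ is a maximal parahoric subgroup that shares an Iwahori subgroup with $K$.
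\end{Definition}

\section{Double cosets in $p$-adic groups}\label{cosets}
Let $F$ be a $p$-adic field with residue field of order $q$, let $\GG$ be split and semisimple over $F$, and put $G=\GG(F)$. Fix a hyperspecial subgroup $K$ and an Iwahori subgroup $I\subset K$. Choose an apartment containing the alcove of $I$ and take the vertex of $K$ as its origin. The extended affine Weyl group is $\TW=W_{af}\rtimes\Omega$. Here $(W_{af},\TS)$ is a Coxeter system with length function $\ell$, and $\Omega$ is the finite abelian group of elements of length zero, which normalizes $\TS$ and $I$. We write $W_0$ for the finite Weyl group and $t(\lambda)$ for the translation by a cocharacter $\lambda$.

For a subset $U\subset\TW$ put $P(U)=IUI$. Call $U$ standard if it is a finite group of the form $\langle S\rangle\Omega'$, where $S\subset\TS$ and $\Omega'\leq\Omega$ normalizes $S$. As in \cite{Sch}, the parahoric subgroups containing $I$ are the groups $P(U)$ with $U$ standard. In particular $K=P(W_0)$. We use the Bruhat decomposition in the following form (cf.\ \cite{IM}, \cite[IV, \S2]{Bourbaki}).
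\begin{itemize}
\item[(B)] The group $G$ is the disjoint union of the sets $IwI$, $w\in\TW$. If $\ell(ww')=\ell(w)+\ell(w')$, then $IwIw'I=Iww'I$. If $U$ and $U'$ are standard, then $P(U)wP(U')=P(UwU')$.
\end{itemize}

\subsection{The fundamental alcove}\label{alcove}
In this subsection $\GG$ is simply connected and almost simple. Thus $\TW=W_{af}=Q^\vee\rtimes W_0$, where $Q^\vee$ is the coroot lattice. Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $\cw1,\dots,\cw n$ the fundamental coweights, $\theta=\sum m_i\alpha_i$ the highest root and $w_0$ the longest element of $W_0$. The closed fundamental alcove
\begin{equation}
 C=\{x\in Q^\vee\otimes\MR \mid x\text{ dominant},\ \theta(x)\leq1\}
\end{equation}
has the vertices $v_0=0$ and $v_i=\cw i/m_i$, and it is stable under $-w_0$. Let $W_i$ be the stabilizer of $v_i$ in $W_{af}$. The groups $P(W_0),\dots,P(W_n)$ are the maximal parahoric subgroups containing $I$. We need the following fact (cf.\ \cite[V, \S3.3 and VI, \S2]{Bourbaki}).
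\begin{itemize}
\item[(A)] Each $W_{af}$-orbit meets $C$ exactly once, and the stabilizer of $x\in C$ is generated by the reflections in the walls of $C$ through $x$.
\end{itemize}

Write $x\leq y$ if $y-x$ is a nonnegative combination of simple coroots. This implies $\theta(x)\leq\theta(y)$, because $\theta$ is dominant. For dominant $x$ and $u\in W_0$ we have $w_0x\leq ux\leq x$. Let $Q^\vee_+$ be the set of dominant elements of $Q^\vee$, and put
\begin{equation}
 \Lambda=\{\lambda\in Q^\vee_+\mid \lambda\neq0,\ \theta(\lambda)\leq2\},\qquad \lambda_i=v_i-w_0v_i\quad(1\leq i\leq n).
\end{equation}
Each $\lambda_i$ is dominant with $\theta(\lambda_i)=2$, but it need not lie in $Q^\vee$.

\begin{Lemma}\label{midpoint}
If $\lambda\in\Lambda$ and $\alpha_i(\lambda)>0$, then $\lambda=\lambda_i$. Consequently $\Lambda=Q^\vee\cap\{\lambda_1,\dots,\lambda_n\}$, and this set is linearly independent.
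\end{Lemma}
\begin{proof}
The point $x=\lambda/2$ lies in $C$. The element $g=w_0t(-\lambda)\in W_{af}$ maps it to $-w_0x$, which also lies in $C$, so $g$ fixes $x$ by (A). The only wall of $C$ that misses $v_i$ is $\alpha_i=0$, and this wall misses $x$. By (A) again, $g$ fixes $v_i$. The equation $w_0(v_i-\lambda)=v_i$ says that $\lambda=\lambda_i$.

Every $\lambda\in\Lambda$ has such an index $i$, which gives the description of $\Lambda$. Since $i$ determines $\lambda$, distinct elements of $\Lambda$ involve disjoint sets of fundamental coweights. They are therefore linearly independent.
\end{proof}

\begin{Lemma}\label{support}
Let $1\leq i\leq n$ and $\mu\in Q^\vee_+$. If $t(\mu)\in W_0W_iW_0$, then $\mu\leq\lambda_i$ and $\mu\in\Lambda\cup\{0\}$. If $\lambda_i\in Q^\vee$, then $t(\lambda_i)\in W_0W_iW_0$.
\end{Lemma}
\begin{proof}
For $u,u'\in W_0$ the element $u^{-1}t(\mu)u'$ fixes $v_i$ if and only if
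\begin{equation}\label{difference}
 \mu=uv_i-u'v_i.
\end{equation}
This implies $\mu\leq v_i-w_0v_i=\lambda_i$ and hence $\theta(\mu)\leq2$. For the last assertion take $u=1$ and $u'=w_0$.
\end{proof}

\subsection{Stabilizers of cosets}
This subsection is needed only for the coefficient formulas, and $\GG$ is again any split semisimple group. We recall some textbook facts on Coxeter groups (cf.\ \cite[\S2.3]{AB}).
\begin{itemize}
\item[(C)] Let $S,S'\subset\TS$. Reduced words for elements of $\langle S\rangle$ use only letters from $S$. Each double coset $\langle S\rangle w\langle S'\rangle$ has a unique shortest element. It is the only element that cannot be shortened by a factor from $S$ on the left or from $S'$ on the right. If $w$ is shortest in $\langle S\rangle w$, then $\ell(uw)=\ell(u)+\ell(w)$ for all $u\in\langle S\rangle$.
\end{itemize}
These statements pass from $w\in W_{af}$ to $w\rho$ with $\rho\in\Omega$ on replacing $S'$ by $\rho S'\rho^{-1}$.

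Fix standard subgroups $U_j=\langle S_j\rangle\Omega_j$ for $j=1,2$. Put $P_j=P(U_j)$ and $U_{1,2}=U_1\cap U_2$. For a subgroup $U$ of $\TW$ and $\kappa\in\TW$ we write $U^\kappa=U\cap\kappa U\kappa^{-1}$.

\begin{Lemma}\label{stabilizer}
Let $\kappa\in U_2$ be of minimal length in $U_{1,2}\kappa U_{1,2}$, and let $R=P_1\cap\kappa P_1\kappa^{-1}$.
\begin{enumerate}
\item The element $\kappa$ is the shortest one in $\langle S_1\rangle\kappa\langle S_1\rangle$.
\item We have $RI=P(U_1^\kappa)$, and this set is a group.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $s\in S_1$ shortens $\kappa$ on either side, then $s\in S_2$, because $\kappa\in\langle S_2\rangle\Omega_2=\Omega_2\langle S_2\rangle$. Thus $s\in U_{1,2}$, contrary to minimality. By (C) this proves the first assertion, and it shows that $\ell(w\kappa)=\ell(w)+\ell(\kappa)$ for all $w\in U_1$.

Now let $x\in IwI$ with $w\in U_1$. By (B) we have $x\kappa\in Iw\kappa I$ and $I\kappa P_1=P(\kappa U_1)$. Therefore
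\begin{equation}
 x\in IR\iff x\kappa\in I\kappa P_1\iff w\kappa\in\kappa U_1\iff w\in U_1^\kappa.
\end{equation}
So $IR=P(U_1^\kappa)$. The right side is stable under inversion, whence $IR=RI$ is a group.
\end{proof}

\section{Eichler elements and Eichler algebras}\label{eichler}
\subsection{Eichler elements}
We start with a formula of Mackey type, valid for arbitrary open compact subgroups.

\begin{Lemma}\label{count}
With $R_\kappa=K_1\cap\kappa K_1\kappa^{-1}$ we have
\begin{equation}
 \nu(K_1,K_2)=\sum_{\kappa\in K_{1,2}\backslash K_2/K_{1,2}}[R_\kappa:R_\kappa\cap K_2]\,\ind_{K_1\kappa K_1}.
\end{equation}
\end{Lemma}
\begin{proof}
The set $K_2K_1$ is the disjoint union of the sets $K_{1,2}\kappa K_1$. The contribution of $\kappa$ to \eqref{nu} is $\sum_l\ind_{lK_{1,2}\kappa K_1}$. This function is $K_1$-bi-invariant with support $K_1\kappa K_1$, so it equals $c\,\ind_{K_1\kappa K_1}$ for some $c$. Counting cosets of $K_1$ with multiplicity gives
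\begin{equation}
 c\,[K_1:R_\kappa]=[K_1:K_{1,2}]\,[K_{1,2}:R_\kappa\cap K_2]=[K_1:R_\kappa\cap K_2].\qedhere
\end{equation}
\end{proof}

Square brackets around a set of double cosets in $\TW$ denote a system of representatives of minimal length. For $U_1\subset W_{af}$ the next statement is \cite[Thm.~4.6]{Sch}. That hypothesis turns out to be needed only for the last sentence.

\begin{Theorem}\label{coefficients}
For any two parahoric subgroups $P_j=P(U_j)$ we have
\begin{equation}
 \nu(P_1,P_2)=\sum_{\kappa\in[U_{1,2}\backslash U_2/U_{1,2}]}[P(U_1^\kappa):P(U_1^\kappa\cap U_2)]\,\ind_{P_1\kappa P_1}.
\end{equation}
If $U_1\subset W_{af}$, then the double cosets in this sum are pairwise distinct.
\end{Theorem}
\begin{proof}
By (B) these $\kappa$ represent the double cosets of $P_1\cap P_2=P(U_{1,2})$ in $P_2$, so Lemma \ref{count} applies. As $I\subset P_2$, the group $R=R_\kappa$ acts transitively on $RI/(RI\cap P_2)$ with point stabilizer $R\cap P_2$. Lemma \ref{stabilizer} now gives
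\begin{equation}
 [R:R\cap P_2]=[RI:RI\cap P_2]=[P(U_1^\kappa):P(U_1^\kappa\cap U_2)].
\end{equation}
If $U_1\subset W_{af}$, then by the same lemma $\kappa$ is the unique shortest element of $U_1\kappa U_1$, so it is determined by $P_1\kappa P_1$.
\end{proof}

Regrouping the sum yields \cite[Thm.~4.7]{Sch}. Put $V_j=\langle S_j\rangle$, $V_{1,2}=V_1\cap V_2$ and $\Omega_{1,2}=\Omega_1\cap\Omega_2$. Note that for a subgroup $\Omega'$ of $\Omega$ the group ${\Omega'}^\kappa$ is the centralizer of $\kappa$ in $\Omega'$, since $\TW/W_{af}\cong\Omega$ is abelian.

\begin{Corollary}
With $t_\kappa=[P(V_1^\kappa):P(V_1^\kappa\cap V_2)]$ we have
\begin{equation}
 \nu(P_1,P_2)=|\Omega_{1,2}|^{-2}\sum_{\kappa\in[V_{1,2}\backslash U_2/V_{1,2}]}t_\kappa\,|\Omega_1^\kappa|\,\ind_{P_1\kappa P_1}.
\end{equation}
\end{Corollary}
\begin{proof}
Let $\kappa\in U_2$ be of minimal length in $U_{1,2}\kappa U_{1,2}$. If $w\rho\in U_1^\kappa$ with $w\in V_1$ and $\rho\in\Omega_1$, then $w\rho\kappa=\kappa w'\rho$ for some $w'\in V_1$. So $\rho\kappa\rho^{-1}$ lies in $V_1\kappa V_1$ and has length $\ell(\kappa)$, whence it equals $\kappa$ by Lemma \ref{stabilizer}. Thus $U_1^\kappa=V_1^\kappa\rtimes\Omega_1^\kappa$, and the index in Theorem \ref{coefficients} is $t_\kappa|\Omega_1^\kappa|/|\Omega_{1,2}^\kappa|$.

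The shortest elements of the $V_{1,2}$-double cosets inside $U_{1,2}\kappa U_{1,2}$ are the $\rho\kappa\rho'$ with $\rho,\rho'\in\Omega_{1,2}$. There are $|\Omega_{1,2}|^2/|\Omega_{1,2}^\kappa|$ of them, and each can serve as the representative in Theorem \ref{coefficients}. Averaging over these choices gives the formula.
\end{proof}

\subsection{The Eichler algebra}\label{algebra}
We return to the setting of Subsection \ref{alcove}. For $\mu\in Q^\vee_+$ put $T_\mu=\ind_{Kt(\mu)K}$. By the Cartan decomposition and the work of Satake (\cite{Satake}, cf.\ \cite[\S2]{GrossSatake}), the $T_\mu$ form a basis of $H_K$, this algebra is commutative, and
\begin{equation}\label{leading}
 T_\lambda T_\mu\in T_{\lambda+\mu}+\sum_{\eta<\lambda+\mu}\MZ\,T_\eta.
\end{equation}
In the table below the nodes are numbered as in the diagrams of \cite{Sch}. This is the numbering of \cite{Bourbaki}, except that the long chain of $E_8$ and the diagram of $G_2$ are read from the other end.

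\begin{Theorem}\label{main}
Let $\GG$ be split, simply connected and almost simple. The Eichler algebra of $K$ is the polynomial ring over $\MQ$ in the elements $T_\lambda$, $\lambda\in\Lambda$. In type $C_n$ it equals $H_K$. The set $\Lambda$ is as follows.
\begin{center}
\small
\def\arraystretch{1.25}
\begin{tabular}{l|l|l|l}
Type & $m_1,\dots,m_n$ & $\Lambda$ & $|\Lambda|$\\
\hline
$A_n$, $n\geq1$ & $1,\dots,1$ & $\cw i+\cw{n+1-i}$ $(2\leq 2i\leq n+1)$ & $\lfloor (n+1)/2\rfloor$\\
$B_n$, $n\geq3$ & $1,2,\dots,2$ & $2\cw1$, $\cw{2i}$ $(2\leq 2i\leq n)$ & $\lfloor n/2\rfloor+1$\\
$C_n$, $n\geq2$ & $2,\dots,2,1$ & $\cw1,\dots,\cw{n-1}$, $2\cw n$ & $n$\\
$D_n$, $n\geq4$ even & $1,2,\dots,2,1,1$ & $2\cw1$, $2\cw{n-1}$, $2\cw n$, $\cw{2i}$ $(2\leq 2i\leq n-2)$ & $n/2+2$\\
$D_n$, $n\geq5$ odd & $1,2,\dots,2,1,1$ & $2\cw1$, $\cw{n-1}+\cw n$, $\cw{2i}$ $(2\leq 2i\leq n-2)$ & $(n+1)/2$\\
$E_6$ & $1,2,2,3,2,1$ & $\cw2$, $\cw1+\cw6$ & $2$\\
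$E_7$ & $2,2,3,4,3,2,1$ & $\cw1$, $\cw6$, $2\cw7$ & $3$\\
$E_8$ & $2,3,3,4,5,6,4,2$ & $\cw1$, $\cw8$ & $2$\\
$F_4$ & $2,3,4,2$ & $\cw1$, $\cw4$ & $2$\\
$G_2$ & $2,3$ & $\cw1$ & $1$
\end{tabular}
\end{center}
\end{Theorem}
\begin{proof}
All Iwahori subgroups of $K$ are conjugate in $K$, and conjugating $P$ by an element of $K$ does not change $\nu(K,P)$. So the Eichler algebra is generated by $\nu(K,K)=T_0=1$ and the elements $\nu_i=\nu(K,P(W_i))$, $1\leq i\leq n$.

The support of $\nu_i$ is $KP(W_i)K=P(W_0W_iW_0)$. By Lemma \ref{support}, $\nu_i$ is therefore a combination of the $T_\mu$ with $\mu\in\Lambda\cup\{0\}$ and $\mu\leq\lambda_i$, and if $\lambda_i\in Q^\vee$ then $T_{\lambda_i}$ has a nonzero coefficient. By Lemma \ref{midpoint} every element of $\Lambda$ is such a $\lambda_i$. Induction along $\leq$ shows that
\begin{equation}
 \operatorname{span}_\MQ\{1,\nu_1,\dots,\nu_n\}=\operatorname{span}_\MQ\{T_\mu\mid\mu\in\Lambda\cup\{0\}\}.
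\end{equation}
Hence the $T_\lambda$ with $\lambda\in\Lambda$ generate the Eichler algebra.

By \eqref{leading} a monomial $\prod_{\lambda\in\Lambda}T_\lambda^{a_\lambda}$ equals $T_{\sum a_\lambda\lambda}$ plus lower terms. Since $\Lambda$ is linearly independent, different monomials have different highest terms. Thus the monomials are linearly independent, and the Eichler algebra is a polynomial ring.

In type $C_n$ we have $Q^\vee_+=\{x\in\MZ^n\mid x_1\geq\dots\geq x_n\geq0\}$ and $\theta(x)=2x_1$. So $\Lambda$ consists of the vectors $e_1+\dots+e_i$, and these generate the monoid $Q^\vee_+$. Every $T_\mu$ is then the highest term of a monomial. Only finitely many elements of $Q^\vee_+$ lie below $\mu$, so by induction $T_\mu$ belongs to the Eichler algebra.

It remains to write $\Lambda$ down. Let $\lambda\in\Lambda$ and $\alpha_i(\lambda)>0$. From $\sum_jm_j\alpha_j(\lambda)\leq2$ we see that either $m_i=2$ and $\lambda=\cw i$, or $m_i=1$, in which case $\lambda=\cw i-w_0\cw i$ by Lemma \ref{midpoint}. An element of the second kind always lies in $Q^\vee$, as $W_0$ acts trivially on coweights modulo $Q^\vee$. Hence
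\begin{equation}
 \Lambda=\{\cw i-w_0\cw i\mid m_i=1\}\cup\{\cw i\mid m_i=2,\ \cw i\in Q^\vee\}.
\end{equation}
The table is now read off from the plates of \cite{Bourbaki}. The map $-w_0$ is the nontrivial diagram symmetry for $A_n$ ($n\geq2$), $D_n$ ($n$ odd) and $E_6$, and the identity otherwise. The nodes with $m_i=2$ and $\cw i\notin Q^\vee$ are those of odd index in $B_n$ and $D_n$, the nodes $3$ and $5$ in $E_6$, and the node $2$ in $E_7$.
\end{proof}

\begin{Remark}
If a simply connected $\GG$ has several almost simple factors, then $K$, the maximal parahoric subgroups and the Eichler elements are products over the factors. Since $\nu(K,K)=1$, the Eichler algebra is the tensor product of those of the factors, and so it is again a polynomial ring.
\end{Remark}

\begin{Remark}
The table in the arXiv version of \cite{Sch} has $\cw1,\cw5,2\cw6$ for $E_7$ and $\cw1,\cw3$ for $E_8$. These indices cannot be right for the diagrams printed beside them. In $E_7$ the coweight $\cw5$ is not in $Q^\vee$. In $E_8$ we have $\theta(\cw3)=3$, so $\cw3$ is not a sum of elements of $\Lambda$, and comparing highest terms shows that $T_{\cw3}$ is not in the Eichler algebra. The numbers of generators in these two rows, and all other rows, agree with ours.
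\end{Remark}

\section{Symplectic groups}\label{symplectic}
As an illustration we write out the Eichler elements of $\mathrm{Sp}_{2n}$. Here $\lambda_i=2v_i=e_1+\dots+e_i$, and we put $\lambda_0=0$. By \eqref{difference} the operators occurring in $\nu_i$ are $T_{\lambda_0},\dots,T_{\lambda_i}$.

Let $\kappa$ be the shortest element of $W_0t(\lambda_j)W_0$. The alcove $\kappa C$ lies in the dominant chamber, so $\kappa(0)=\lambda_j$. Hence $W_0^\kappa$ is the stabilizer of $\lambda_j$ in $W_0$, and for $j\leq i$ the group $W_0^\kappa\cap W_i$ is the common stabilizer of $\lambda_j$ and $\lambda_i$. The index in Theorem \ref{coefficients} thus counts the totally isotropic subspaces of dimension $i-j$ in a symplectic space of dimension $2(n-j)$ over the residue field. We obtain
\begin{equation}
 \nu_i=\sum_{j=0}^i\left(\prod_{r=1}^{i-j}\frac{q^{2(n-j-r+1)}-1}{q^r-1}\right)T_{\lambda_j}.
\end{equation}
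This system is unitriangular, so in type $C_n$ the $\nu_i$ generate the Hecke algebra even over $\MZ$. For $n=2$ it agrees with \cite[Example~2]{Sch}. For $n=3$ and $q=2$, the eigenvalues $126$, $2520$, $8640$ of $T_{\lambda_1},T_{\lambda_2},T_{\lambda_3}$ on constant functions in \cite[Table~1]{Sch} give $\nu_3$ the eigenvalue
\begin{equation}
 135+15\cdot126+3\cdot2520+8640=135^2,
\end{equation}
which is the number of pairs $(l,m)$ in \eqref{nu}, as it must be.

\end{document}
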